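\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\lcf}{\mathrm{lcf}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Tfeq}{T^*_{\mathrm{feq}}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}

\begin{document}

\title{Good for Equality Can Imply Good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that consistently, every regular ultrafilter on $\omega_1$ which saturates some non-simple theory is good. Thus all non-simple theories, including those without $\mathrm{SOP}_2$, can be maximal in Keisler's order at $\aleph_1$, even when $2^{\aleph_1}=\aleph_2$. We then treat all cardinals at once. Relative to a supercompact cardinal, it is consistent that a regular ultrafilter $D$ on an arbitrary set $I$ is good if and only if it saturates some non-simple theory and $\lcf(\kappa,D)>|I|$ for all regular uncountable $\kappa<|I|$. In the same model, for every infinite $\mu$ there is an $\mathrm{NSOP}_1$ theory of size $\mu$ which is saturated by exactly the good ultrafilters on $\mu^+$.
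\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\begin{convention}
Throughout, $D$ is a regular ultrafilter on an infinite set $I$, and $\theta=|I|$. Theories are complete, and they are countable except in Corollary~\ref{uncountable}. We say that $D$ \emph{saturates} $T$ if $N^I/D$ is $\theta^+$-saturated for all $N\models T$.
\end{convention}

Keisler \cite{Keisler} writes $T_0\trianglelefteq_\theta T_1$ if every regular ultrafilter on $\theta$ which saturates $T_1$ saturates $T_0$, and $T_0\trianglelefteq T_1$ if this holds for all $\theta$. The maximal theories are those saturated only by good ultrafilters. We will be concerned with two consequences of goodness.

\begin{definition}
1) $D$ is \emph{good for equality} if, whenever $(f_\alpha:\alpha<\theta)$ are functions on $I$ which are distinct modulo $D$, there are sets $X_\alpha\in D$ such that $f_\alpha(t)\ne f_\beta(t)$ for all $\alpha\neq\beta$ and $t\in X_\alpha\cap X_\beta$.

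\noindent
2) For regular $\kappa\le\theta$, the \emph{lower cofinality} $\lcf(\kappa,D)$ is the coinitiality of the part of $(\kappa,<)^I/D$ lying above all constant functions.
\end{definition}

Malliaris and Shelah \cite{CSP} proved that every theory with $\mathrm{SOP}_2$ is maximal, and conjectured the converse. Under GCH, the converse holds for the interpretability order \cite{DS,SU}. Moreover $\mathrm{SOP}_1$, $\mathrm{SOP}_2$ and $\mathrm{SOP}_3$ are now known to coincide \cite{Mutchnik,Chernikov}. The first test of the conjecture is the least non-simple theory $\Tfeq$, the generic theory of a parametrized family of equivalence relations. It is $\mathrm{NSOP}_1$ \cite{CR}, and it is saturated by exactly the ultrafilters which are good for equality \cite{Malliaris}. Whether these must be good is left open in \cite{Constructing,CSP}, and the conjecture predicts that they need not be.

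We prove that, consistently, the prediction fails on $\omega_1$ (Theorem~\ref{omega1}). Our main result (Theorem~\ref{main}) gives a single model in which, on every cardinal, an ultrafilter that is good for equality and has large lower cofinalities is good. On $\omega_1$ the hypothesis on lower cofinalities is automatic. We do not know whether it can be removed on larger cardinals, so we do not settle the conjecture for $\trianglelefteq$ itself. Rather, in our model the maximality of a non-simple theory is reduced entirely to its effect on lower cofinalities.

In \S1 we restate goodness in terms of internal sets.

In \S2 we introduce a combinatorial principle $\Phi(\mu)$ (Definition~\ref{Phi}), and use it to pass from types of size $\mu$ to types of size $\mu^+$ (Theorem~\ref{step}). We do not exhibit a particular realization of the type. We produce many candidates, and show that the ultrafilter cannot reject all of them. This is in the spirit of the regularity theorems of Prikry \cite{Prikry} and Benda and Ketonen \cite{BK}.

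In \S3 we force $\Phi(\mu)$ for regular $\mu$, by thinning out the branches of a binary tree (Theorem~\ref{forcePhi}). The idea of generically thinning an almost disjoint family is Baumgartner's \cite{Baumgartner}.

In \S4 we force $\Phi(\mu)$ for all $\mu$, singular cardinals included (Theorem~\ref{everywhere}). The tool is Radin forcing with interleaved posets, as in Foreman and Woodin \cite{FW}, Cummings \cite{Cummings} and Merimovich \cite{Merimovich}. The use of Boolean-valued constraints comes from \cite{FW}, and our proof of the Prikry property is modeled on \cite{Gitik}. Since the interleaved posets are new, we give the proofs.

In \S5 we draw the conclusions for Keisler's order.

In a forcing notion, $q\le p$ means that $q$ is the stronger condition. ``$\nu$-closed'' refers to descending sequences of length less than $\nu$.

\section{Background}

Fix a sufficiently large regular $\chi$ and let $M=(H(\chi),\in)^I/D$. We identify the elements of $H(\chi)$ with their diagonal images, and call them \emph{standard}. A subset of $M$ is \emph{internal} if it has the form $\{a:M\models a\in b\}$, and \emph{pseudofinite} if moreover $M$ believes that $b$ is finite. We write $A^*$ for the internal set given by a standard set $A$.

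Every sequence of at most $\theta$ elements of $M$ is the restriction of an internal sequence. By regularity, every subset of $M$ of size at most $\theta$ is contained in a pseudofinite set.

\begin{definition}
Suppose $\mu,\lambda\le\theta$.

\noindent
1) $\Sat(\lambda)$ means: every family of at most $\lambda$ internal sets with the finite intersection property has a common element.

\noindent
2) $\Sep(\mu,\lambda)$ means: if $R$ is a relation definable in $M$ with parameters, and $A\times B\subseteq R$ where $|A|\le\mu$ and $|B|\le\lambda$, then there are pseudofinite $A'\supseteq A$ and $B'\supseteq B$ with $A'\times B'\subseteq R$.
\end{definition}

Thus $\Sep$ is symmetric in its two arguments. Also, $\Sep(\mu,\lambda)$ is equivalent to:
\begin{itemize}
\item[$(*)$] if $|A|\le\mu$, and $\cX$ is a family of at most $\lambda$ internal supersets of $A$, then $A\subseteq A'\subseteq\bigcap\cX$ for some internal $A'$.
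\end{itemize}
For one direction let $R$ be membership. For the other, take pseudofinite $A_0\supseteq A$ and $B_0\supseteq B$. Apply $(*)$ to the sets $\{a\in A_0:R(a,b)\}$ for $b\in B$ to get $A'\subseteq A_0$, and let $B'=\{b\in B_0:A'\times\{b\}\subseteq R\}$.

Note that $\Sat(\lambda)$ implies $\Sep(\lambda,\lambda)$: to verify $(*)$, intersect the internal sets $\{A'\subseteq A_0:a\in A'\subseteq X\}$ for $a\in A$ and $X\in\cX$.

We will quote the following.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(A)] $\Sat(\aleph_0)$ always holds. $D$ is good if and only if $\Sat(\theta)$ holds, and in that case $D$ saturates every theory of size at most $\theta$. (See \cite{Keisler} and \cite[Chapter VI]{Shelah}.)
\item[(B)] If $D$ saturates some non-simple theory, then $D$ is good for equality. (See \cite{Malliaris} for theories with $\mathrm{TP}_2$, and \cite{CSP} for those with $\mathrm{SOP}_2$.)
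\item[(C)] If $D$ saturates some unstable theory, then $\lcf(\aleph_0,D)>\theta$. (See \cite[VI.4.8]{Shelah}.)
\end{enumerate}
\end{theorem}

Lower cofinalities enter only through the next lemma.

\begin{lemma}\label{lcf}
Suppose $\mu<\lambda\le\theta$, $\Sat(\mu)$ holds, and $\lcf(\kappa,D)>\lambda$ for all regular $\kappa\le\mu$. Then $\Sep(\mu,\lambda)$ holds.
\end{lemma}

\begin{proof}
We prove $(*)$ by induction on $|A|$, the finite case being trivial. Let $\kappa=\cf(|A|)$, and write $A$ as an increasing union of smaller sets $(A_i:i<\kappa)$. Choose increasing internal sets $B_i$ with $A_i\subseteq B_i\subseteq\bigcap\cX$. To get $B_i$, apply the inductive hypothesis to $\{B_j:j<i\}\cup\{\{a\}:a\in A_i\}$ and the internal power sets of the members of $\cX$, and take the union of the resulting internal family.

Extend $i\mapsto B_i$ to an internal function. By $\Sat(\kappa)$ there is a pseudofinite $t$ with $\kappa\subseteq t\subseteq\kappa^*$ on which this function is increasing. For $X\in\cX$ let $i_X$ be the largest $i\in t$ with $B_i\subseteq X$. Each $i_X$ is above all standard $i<\kappa$, so they have a common lower bound $\nu$ with the same property. Let $\nu'$ be the largest element of $t$ which is at most $\nu$. Then $B_{\nu'}$ is as required.
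\end{proof}

\begin{lemma}\label{chain}
Suppose $\aleph_0<\lambda\le\theta$, and $\Sat(\sigma)$ holds for all $\sigma<\lambda$.
\begin{enumerate}
\item[(A)] If $\lambda$ is singular then $\Sat(\lambda)$ holds.
\item[(B)] Suppose $\lambda=\mu^+$ and $\Sep(\mu,\lambda)$ holds. If every decreasing $\lambda$-sequence of nonempty internal sets has a common element, then $\Sat(\lambda)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=\cf(\lambda)$. Write the given family as an increasing union of families $(\cX_\beta:\beta<\kappa)$ of size less than $\lambda$, and pick $a_\beta\in\bigcap\cX_\beta$. In both cases $\Sep(\kappa,\sigma)$ holds for all $\sigma<\lambda$. So by $(*)$ we can choose, recursively, internal sets $B_\beta$ which contain $\{a_\gamma:\gamma\ge\beta\}$ and are contained in each member of $\cX_\beta\cup\{B_\alpha:\alpha<\beta\}$. The $B_\beta$ have a common element, by $\Sat(\kappa)$ in (A) and by hypothesis in (B).
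\end{proof}

\section{A Coloring Principle}

We identify functions with their graphs, so that $\dom(g\cap S)$ is the set on which $g$ and $S$ agree.

\begin{definition}\label{Phi}
Suppose $\mu$ is an infinite cardinal and $\lambda=\mu^+$. Then $\Phi(\mu)$ asserts that there are functions $c_v:\mu\to\mu$ and $e_v:\mu\times\mu\to\lambda$ for $v<\lambda$, and a family $\cS$ of partial functions from $\lambda$ to $2$, such that:
\begin{enumerate}
\item[(A)] If $u\ne v$, then $c_u(i)\ne c_v(i)$ for all sufficiently large $i<\mu$.
\item[(B)] For every $g:\lambda\to2$ there is $S\in\cS$ with $|g\cap S|=\lambda$.
\item[(C)] Suppose $i<\mu$, $s\subseteq\lambda$ is finite, and $v\mapsto c_v(i)$ is injective on $s$. Then there is $g:s\to2$ such that for all $S\in\cS$ and all distinct $u,v\in\dom(g\cap S)$,
\[
u=e_v(i,c_u(i))\quad\text{or}\quad v=e_u(i,c_v(i)).
\]
\end{enumerate}
\end{definition}

The plan is to apply (C) inside $M$, and then to apply (B) to the standard part of the resulting coloring. Goodness for equality supplies the injectivity.

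\begin{theorem}\label{step}
Suppose $\lambda=\mu^+\le\theta$ and $\Phi(\mu)$ holds. If $D$ is good for equality, and $\Sat(\mu)$ and $\Sep(\mu,\lambda)$ hold, then $\Sat(\lambda)$ holds.
\end{theorem}

\begin{proof}
By Lemma~\ref{chain}(B), it suffices to find a common element of a decreasing sequence $(B_v:v<\lambda)$ of nonempty internal sets. Extend it to an internal sequence $(B_v:v\in\lambda^*)$ of nonempty sets.

For standard $i,k,v$, the sets $B_{e_v(i,k)}$ and $B_v$ are comparable under inclusion. By $\Sep(\mu,\lambda)$ there are pseudofinite $Z$ and $Y$, with $\mu\times\mu\subseteq Z\subseteq(\mu\times\mu)^*$ and $\lambda\subseteq Y\subseteq\lambda^*$, such that
\begin{equation}\label{comparable}
B_{e_v(i,k)}\text{ and }B_v\text{ are comparable whenever }(i,k)\in Z\text{ and }v\in Y.
\end{equation}
For standard $i,v$ we have $(i,c_v(i))\in Z$. Apply $\Sep(\mu,\lambda)$ again. After shrinking $Y$, we get a pseudofinite $J$ with $\mu\subseteq J\subseteq\mu^*$ such that $(i,c_v(i))\in Z$ for all $i\in J$ and $v\in Y$.

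Let $\nu=\max J$. By Definition~\ref{Phi}(A), the elements $c_v(\nu)$ for standard $v$ are distinct. Since $D$ is good for equality, there is an internal $s$ with $\lambda\subseteq s\subseteq Y$ on which $v\mapsto c_v(\nu)$ is injective. By \L o\'s's theorem there is an internal $g:s\to2$ satisfying Definition~\ref{Phi}(C) in $M$, with $i=\nu$.

The restriction of $g$ to the standard ordinals is a function from $\lambda$ to $2$. Choose $S\in\cS$ for it by Definition~\ref{Phi}(B). Then $t=\dom(g\cap S^*)$ is pseudofinite and contains $\lambda$ standard ordinals. If $u,v\in t$ are distinct, then without loss of generality $u=e_v(\nu,c_u(\nu))$. Since $(\nu,c_u(\nu))\in Z$, the sets $B_u$ and $B_v$ are comparable by \eqref{comparable}. So $\{B_v:v\in t\}$ is a pseudofinite chain. Its least member is nonempty and is contained in $B_v$ for unboundedly many standard $v<\lambda$, hence for all of them.
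\end{proof}

The principle is hard to destroy. This is what will allow us to reach singular cardinals.

\begin{lemma}\label{preserve}
A witness to $\Phi(\mu)$ remains a witness in any extension with the same subsets of $\mu^+$, and in any $\mu^+$-c.c.\ extension in which $\mu$ is still a cardinal.
\end{lemma}

\begin{proof}
Only clause (B) in the second case needs proof. Suppose $p$ forces $\dot g:\lambda\to2$. For each $v$ choose $p_v\le p$ forcing $\dot g(v)=g_0(v)$, say, and choose $S$ for $g_0$. Among any $\lambda$ conditions in a $\lambda$-c.c.\ forcing, $\lambda$ many lie in a common generic filter; otherwise the chain condition would give a bound below $\lambda$ for the indices of those which can lie in the generic filter. Apply this to $(p_v:v\in\dom(g_0\cap S))$.
\end{proof}

\section{Thinning Out a Tree}

Let $N$ be a model of ZFC in which $\mu=\mu^{<\mu}$ is regular, $\lambda=\mu^+=2^\mu$, and $2^\lambda=\lambda^+$. \emph{Nodes} are elements of $({}^{<\lambda}2)^N$, and \emph{branches} are elements of $({}^\lambda2)^N$. If $v\subset X$, then $X[v]\in2$ is the direction in which the branch $X$ leaves the node $v$.

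\begin{definition}
A \emph{loop} consists of distinct nodes $v_0,\dots,v_{m-1}$, where $m\ge2$, and branches $X_0,\dots,X_{m-1}$, such that $X_l$ passes through $v_l$ and $v_{l+1}$ (indices modulo $m$), and $X_{l-1}[v_l]\ne X_l[v_l]$ for $0<l<m$.
\end{definition}

\begin{lemma}\label{loop}
In a loop, $v_0\subsetneq v_l$ for all $l>0$, and the branches $X_l$ are distinct.
\end{lemma}

\begin{proof}
Let $v_k$ have least length, and let $\varepsilon=X_k[v_k]$. Consecutive nodes are comparable. So, going around the loop from $v_{k+1}$, we see that all nodes other than $v_k$ extend $v_k\cat\varepsilon$. Hence $X_{k-1}[v_k]=\varepsilon$. This shows that $k=0$, and also that $X_{m-1}[v_0]=X_0[v_0]$ in every loop.

Suppose $X_k=X_l$ with $k<l$. Then $l\ge k+2$, and $v_{k+1},\dots,v_l$ form a loop with the branches $X_{k+1},\dots,X_l$. But $X_l[v_{k+1}]\ne X_{k+1}[v_{k+1}]$, contrary to what was just shown.
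\end{proof}

\begin{definition}
Work in $N$. A condition $p\in\bQ(\mu)$ consists of:
\begin{itemize}
\item an ordinal $\delta<\mu$, a set $K$ of nodes and a set $L$ of branches, both of size less than $\mu$;
\item for each $X\in L$, a set $S_X\subseteq K$ of nodes on $X$;
\item for each $v\in K$, a function $c_v:\delta\to\mu$;
\item for each $u\subsetneq v$ in $K$, an ordinal $d(u,v)\le\delta$.
\end{itemize}
Write $u\prec_iv$ if $u\subsetneq v$ and $d(u,v)\le i$. A \emph{loop of $p$} is a loop with $X_l\in L$ and $v_l,v_{l+1}\in S_{X_l}$ for all $l$. We require, for every $i<\delta$:
\begin{enumerate}
\item[(Q1)] For each $v\in K$, the map $u\mapsto c_u(i)$ is injective on $\{u:u\prec_iv\}$.
\item[(Q2)] In every loop of $p$ for which the $c_{v_l}(i)$ are distinct, $v_0\prec_iv_1$.
\end{enumerate}
Put $q\le p$ if each item of $q$ includes the corresponding item of $p$, and:
\begin{enumerate}
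\item[(i)] $d^q(u,v)\ge\delta^p$ whenever $v\in K^p$, $u\in K^q\setminus K^p$ and $u\subsetneq v$;
\item[(ii)] $c^q_u(i)\ne c^q_v(i)$ whenever $u,v\in K^p$ are distinct and $\delta^p\le i<\delta^q$.
\end{enumerate}
\end{definition}

In $N$ this forcing has size $\lambda^+$. It is $\mu$-directed closed, since each instance of (Q1) and (Q2) is finite and so we can take unions. Any node can be added to $K$, with $d=\delta$ on the new pairs. We can increase $\delta$ by one, making $v\mapsto c_v(\delta)$ injective; then (Q2) holds at the new level by Lemma~\ref{loop}. Finally, if $X\notin L$ and $v\in K$ lies on $X$, we can add $X$ with $S_X=\{v\}$, as this creates no loops.

We will need to use $\bQ(\mu)^N$ over models larger than $N$.

\begin{theorem}\label{forcePhi}
Suppose $W\supseteq N$ is a model of ZFC with the same ordinals, in which $\mu$, $\lambda$ and $(\lambda^+)^N$ are regular. Then $\bQ(\mu)^N$ is $\lambda$-c.c.\ in $W$. If it preserves $\mu$, then it forces $\Phi(\mu)$ over $W$.
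\end{theorem}

\begin{proof}
Let $(p_\xi:\xi<\lambda)\in W$ be a sequence of conditions. The branches they mention are covered by a set in $N$ of size $\lambda$. So there is in $N$ a continuous increasing sequence $(E_\xi:\xi<\lambda)$ of sets of size less than $\lambda$, covering all nodes and all these branches. We may take each $E_\xi$ to be closed under initial segments of nodes, and under meets of distinct branches.

Apply Fodor's lemma on the ordinals of cofinality $\mu$, and use $\mu^{<\mu}=\mu$ in $N$. We get $\xi<\eta$ such that $p=p_\xi$ and $q=p_\eta$ satisfy:
\begin{itemize}
\item $K^p\cup L^p\subseteq E_\eta$, and $(K^p\cup L^p)\cap E_\xi=(K^q\cup L^q)\cap E_\eta$; call this set $R$.
\item $\delta^p=\delta^q=\delta$, and there is an isomorphism $\pi$ from $q$ to $p$ fixing $R$. It preserves inclusion of nodes, the sets $S_X$, the values $X[v]$ for $v\in S_X$, and the functions $c$ and $d$.
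\end{itemize}
Let $r$ be the union of $p$ and $q$, with $d=\delta$ on all new pairs. No node of $K^r\setminus R$ lies below a node of $R$. So for $i<\delta$ each set $\{u:u\prec_iv\}$ is as in $p$ or as in $q$, and (Q1) holds.

For (Q2), take a loop of $r$ for which the $c_{v_l}(i)$ are distinct. Extend $\pi$ by the identity on $p$. Since $\pi$ preserves the values $c_v(i)$, it is injective on the nodes of the loop, and so it takes the loop to a loop of $p$. Hence $\pi(v_0)\prec_i\pi(v_1)$, and we are done if $v_0,v_1$ are both in $K^p$ or both in $K^q$.

Suppose they are not. Then $v_0\notin R$, so by Lemma~\ref{loop} no node of the loop is in $R$. The loop therefore crosses between $K^p\setminus R$ and $K^q\setminus R$ at least twice. The branches used at two such crossings belong to $L^p\cap L^q\subseteq E_\xi$. By Lemma~\ref{loop} they are distinct and both pass through $v_0$. Thus $v_0\in E_\xi$, so $v_0\in R$, a contradiction. It follows that $r$ is a common extension of $p$ and $q$, which proves the chain condition.

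Now pass to the generic extension, and identify $\lambda$ with the set of nodes. The generic filter gives functions $c_v:\mu\to\mu$, relations $\prec_i$, and sets $S_X$. Let $e_v(i,k)$ be the unique $u\prec_iv$ with $c_u(i)=k$, or $v$ if there is none. Let $\cS$ consist of the functions $(X[v]:v\in S_X)$. We check Definition~\ref{Phi}. Clause (A) follows from (ii).

(B): Suppose $p$ forces that $\dot g$ maps the nodes to $2$. For each node $v$, choose $p_v\le p$ containing $v$ and forcing $\dot g(v)=g_0(v)$, say. Put $A_X=\{v\subset X:X[v]=g_0(v)\}$. If all members of $A_X$ have length less than $\alpha$, then $X$ is determined recursively by $X\rest\alpha$ and $g_0$. So $|A_X|=\lambda$ for all but at most $\lambda$ branches. Choose such an $X$ which occurs in no $p_v$. For $v\in A_X$, extend $p_v$ to $p'_v$ by adding $X$ with $S_X=\{v\}$. As in Lemma~\ref{preserve}, some generic filter contains $\lambda$ of the $p'_v$, and then $X$ witnesses (B) for $\dot g$.

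(C): Fix $i$ and $s$. Say that $(u,\varepsilon)$ and $(v,\varepsilon')$ \emph{conflict} if $u,v$ are distinct nodes of $s$, the two pairs belong to a common member of $\cS$, and neither $u\prec_iv$ nor $v\prec_iu$. It suffices to find $g:s\to2$ containing no conflict.

If $s$ is nonempty, then some pair in $s\times2$ is in no conflict. Otherwise we could walk forever along conflicts, leaving a node $v$ through $(v,1-\varepsilon)$ whenever we arrive through $(v,\varepsilon)$. The first repetition of a node would give a loop violating (Q2). So choose such a pair $(v,\varepsilon)$, put $g(v)=\varepsilon$, and finish by induction on $s\setminus\{v\}$.
\end{proof}

\section{All Cardinals at Once}

This section is devoted to the following theorem.

\begin{theorem}\label{everywhere}
If a supercompact cardinal is consistent with ZFC, then it is consistent that $\Phi(\mu)$ holds for every infinite cardinal $\mu$ and there are no weakly inaccessible cardinals.
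\end{theorem}

We use Easton's lemma \cite{CummingsHB}: if $\nu$ is regular, then a $\nu$-closed forcing adds no sequences of ordinals of length less than $\nu$ to a $\nu$-c.c.\ extension.

Start with GCH and a supercompact $\kappa$. From now on $\alpha$ ranges over $\omega$ and the inaccessible cardinals, and $\beta$ over the inaccessible cardinals. Force with the Easton support iteration which at each stage $\alpha\le\kappa$ uses
\[
\bQ(\alpha)\times\bQ(\alpha^+)\times\bQ(\alpha^{++}).
\]
Let $W_\alpha$ be the model before stage $\alpha$, and let $W$ be the final model. In $W_\alpha$, GCH holds from $\alpha$ on. The forcing at stage $\alpha$ is $\alpha$-directed closed and has size $\alpha^{+4}$. Taking its factors from right to left, Theorem~\ref{forcePhi} shows that it is $\alpha^{+3}$-c.c.\ and preserves cardinals.

The inaccessibles are preserved, and $2^\alpha\le\alpha^{++}$ in $W$ for $\alpha\le\kappa$. By Silver's master condition argument \cite[\S12]{CummingsHB}, $\kappa$ remains supercompact. Fix $j:W\to M$ with critical point $\kappa$, such that $j(\kappa)>\kappa^{+3}$ and $M$ is closed under $\kappa^{+3}$-sequences. (The ultrapower of \S1 is not used in this section.)

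For $\alpha<\beta\le\kappa$, let $\bB(\alpha,\beta)$ be the Boolean completion, in $W$, of
\[
\Bigl(\mathrm{Col}(\alpha^{+4},{<}\beta)*\bigl(\bQ(\alpha^{+4})\times\bQ(\alpha^{+3})\bigr)\Bigr)^{W_\alpha}.
\]

\begin{lemma}\label{gap}
In $W$, the algebra $\bB(\alpha,\beta)$ is $\beta$-c.c., has size at most $2^\beta$, and adds no $\alpha^{++}$-sequences of ordinals. It preserves $\alpha^{+k}$ and forces $\Phi(\alpha^{+k})$ for each $k\le4$, and it forces $\beta=\alpha^{+5}$.
\end{lemma}

\begin{proof}
Write $\mu_k=\alpha^{+k}$. Let $g=(c,q_4,q_3)$ be generic over $W$, and let $q_2,q_1,q_0$ come from stage $\alpha$, where $q_k$ is generic for $\bQ(\mu_k)$. Then
\[
W_{\alpha+1}[g]=W_\alpha[c][q_4][q_3][q_2][q_1][q_0].
\]
In this order, each $\bQ(\mu_k)$ is still $\mu_k$-closed when it is used. By Theorem~\ref{forcePhi} it preserves cardinals and adds a witness to $\Phi(\mu_k)$, and by Lemma~\ref{preserve} the later steps preserve that witness.

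By Easton's lemma, $c*q_4$ adds no $\mu_3$-sequences to $W_{\alpha+1}$. So the iteration above $\alpha$ is still $\mu_4$-closed in $W_{\alpha+1}[c][q_4]$, where $\bQ(\mu_3)$ is $\mu_4$-c.c.\ by Theorem~\ref{forcePhi}. By Easton's lemma again, $W[g]$ and $W_{\alpha+1}[g]$ have the same $\mu_3$-sequences of ordinals. Thus in $W[g]$ all the $\mu_k$ are regular, and $\Phi(\mu_k)$ holds for $k\le2$. A third application shows that $g$ adds no $\mu_2$-sequences to $W_{\alpha+1}$, hence none to $W$.

Finally, view $W[g]$ as $W[c][q_4][q_3]$. The first step is $\beta$-c.c.\ by the $\Delta$-system lemma. Theorem~\ref{forcePhi} applies to the other two, with $N=W_\alpha[c]$. This gives the chain condition and, with Lemma~\ref{preserve}, both $\Phi(\mu_4)$ and $\Phi(\mu_3)$. The bound on the size follows, since there is a dense set of size $\beta^+$.
\end{proof}

Work in $W$. A \emph{gap function on $(\alpha,\gamma)$} assigns to each $\beta\in(\alpha,\gamma)$ an element of $\bB(\alpha,\beta)$. Boolean operations and inequalities are pointwise, unless they are said to hold modulo an ultrafilter.

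\begin{definition}
We define \emph{points} $u=(\kappa_u,U_u,(u(i):i<\ell_u))$ by recursion on the inaccessible $\kappa_u\le\kappa$. Let $\bA(\kappa_u)$ be the Boolean algebra of all $H=(H_x)_x$, where $x$ ranges over the points with $\kappa_x<\kappa_u$ and $H_x$ is a gap function on $(\kappa_x,\kappa_u)$. We regard $H$ as a function of pairs $(x,\beta)$, and write $H\rest y$ for its restriction to $\beta<\kappa_y$. A set $X$ of points is identified with the $H$ for which $H_x=1$ if $x\in X$, and $H_x=0$ otherwise.

If $\ell_u=0$ then $U_u=\emptyset$. Otherwise $\ell_u<\kappa_u^{+3}$, $U_u$ is a normal measure on $\kappa_u$, and each $u(i)$ is an ultrafilter on $\bA(\kappa_u)$. Writing $\cF_u=\bigcap_iu(i)$, we require:
\begin{enumerate}
\item[(P1)] $u(i)$ contains $\{x:\kappa_x>\gamma\}$ for each $\gamma<\kappa_u$. It contains every $H$ such that $H_x=1$ modulo $U_u$ for all $x$.
\item[(P2)] Suppose gap functions $h_{x,d}$ on $(\kappa_x,\kappa_u)$ are given for $d\subseteq V_{\kappa_x}$, and $(\bigvee_dh_{x,d})_x\in u(i)$. Then $(h_{x,d\cap V_{\kappa_x}})_x\in u(i)$ for some $d\subseteq V_{\kappa_u}$.
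\item[(P3)] Let $A\in U_u$. Then $u(0)$ contains $\{x:\ell_x=0,\ \kappa_x\in A\}$. For $i>0$, $u(i)$ contains $\{x:\ell_x>0,\ A\cap\kappa_x\in U_x\}$.
\item[(P4)] For $i>0$, $u(i)$ contains $\{x:\ell_x>0,\ H\rest x\in\cF_x\}$ if and only if $H\in\bigcap_{i'<i}u(i')$.
\end{enumerate}
\end{definition}

Each $u(i)$ is closed under diagonal intersections: if $H^t\in u(i)$ for $t\in V_{\kappa_u}$, then $(\bigwedge_{t\in V_{\kappa_x}}H^t_x)_x\in u(i)$. Otherwise (P2), applied with $h_{x,\{t\}}=\neg H^t_x$ and all other $h_{x,d}=0$, would put some $\neg H^t$ in $u(i)$. In particular $u(i)$ is $\kappa_u$-complete.

Let $U$ be the normal measure derived from $j$. We define $u(i)$ for $i<\kappa^{+3}$ so that each $u\rest i=(\kappa,U,(u(i'):i'<i))$ is a point, where $U$ is omitted if $i=0$. By the closure of $M$, $u\rest i$ is then also a point in the sense of $M$.

Given $u\rest i$, consider the gap functions $j(H)_{u\rest i}$ for $H\in\bA(\kappa)$, and $j(h)_{u\rest i,d}$ for $d\subseteq V_\kappa$ and $h$ a system as in (P2). There are at most $\kappa^{++}$ of them. By the distributivity in Lemma~\ref{gap}, $M$ contains a nowhere zero gap function $f_i$ on $(\kappa,j(\kappa))$ such that, for every $\beta$:
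\begin{itemize}
\item $f_i(\beta)$ is below or disjoint from each $j(H)_{u\rest i}(\beta)$;
\item for each $h$, $f_i(\beta)$ is below some $j(h)_{u\rest i,d}(\beta)$ or disjoint from all of them.
\end{itemize}
Put
\[
u(i)=\{H: f_i\le j(H)_{u\rest i}\text{ modulo }j(U)\}.
\]
This is an ultrafilter. It satisfies (P2) because $j(U)$ is $j(\kappa)$-complete in $M$. The other clauses follow from elementarity, as $j(A)$ and $j(H)$ restrict to $A$ and $H$ below $\kappa$.

The filters $\cF_{u\rest i}$ decrease, and $|\bA(\kappa)|\le\kappa^{++}$. So we can fix $\rho>0$ with $\cF_{u\rest\rho}\subseteq u(\rho)$. Let $u^*=u\rest\rho$.

\begin{definition}
A \emph{block} is a tuple $(\alpha,f,H,u)$, where $u$ is a point, $\alpha<\kappa_u$, and one of the following holds:
\begin{itemize}
\item $\ell_u=0$, $f$ is a nonzero element of $\bB(\alpha,\kappa_u)$, and $H$ is ignored;
\item $\ell_u>0$, $f$ is a gap function on $(\alpha,\kappa_u)$ which is nonzero modulo $U_u$, and $H\in\cF_u$.
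\end{itemize}
The block \emph{starts} at $\alpha$ and \emph{ends} at $\kappa_u$. We call $f$ its \emph{entry} and $H$ its \emph{constraint}. For a gap function $f$ and a point $x$ with $\kappa_x$ in its domain, let $f\rest x$ be $f(\kappa_x)$ if $\ell_x=0$, and $f\rest\kappa_x$ otherwise. Restriction to the block's own point $u$ changes nothing.

A condition in $\bR(\alpha,u)$ is a finite sequence of blocks. The first starts at $\alpha$, each later one starts where its predecessor ends, and the last has point $u$. Put $q\le p$ if all points of $p$ occur in $q$ and, whenever a block $(\alpha',f',H',x)$ of $q$ lies within a block $(\alpha_0,f,H,v)$ of $p$:
\begin{itemize}
\item if $\alpha'=\alpha_0$ then $f'\le f\rest x$;
\item if $\alpha'>\alpha_0$ then $f'\le H_y\rest x$, where $y$ is the point preceding $x$ in $q$;
\item if $\ell_x>0$ then $H'_y\le(H\rest x)_y$ for all $y$ with $\alpha'<\kappa_y<\kappa_x$.
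\end{itemize}
\end{definition}

Below a condition, the forcing is the product of the forcings below its blocks.

Points can be inserted as follows. Suppose $(\alpha,f,H,u)$ is a block and $E\in u(i)$. By (P3) and (P4), $u(i)$ contains the set of $x$ for which $(\alpha,f\rest x,H\rest x,x)$ is a block. By (P1), for some such $x$ the function $(E\wedge H)_x$ is nonzero modulo $U_u$. So the block has the extension
\begin{equation}\label{insert}
(\alpha,f\rest x,H\rest x,x)\cat(\kappa_x,(E\wedge H)_x,H,u).
\end{equation}

If $\ell_u>0$, then $\prod_\beta\bB(\alpha,\beta)/U_u$ is $\kappa_u$-c.c. Indeed, by normality, an antichain of size $\kappa_u$ would reflect to an antichain of size $\beta$ in some $\bB(\alpha,\beta)$. It follows, for every point $u$, that $\bR(\alpha,u)$ is $\kappa_u^+$-c.c. Its size is at most $\kappa_u^{++}$.

\begin{lemma}\label{Prikry}
Suppose $p=(\alpha,f,H,u)$ is a single block and $\sigma$ is a statement of the forcing language. Then some extension of $p$ consisting of a single block decides $\sigma$. Moreover, forcing below $p$ adds no subsets of $\alpha^{++}$.
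\end{lemma}

\begin{proof}
By Lemma~\ref{gap} we may assume $\ell_u>0$. Write $U=U_u$, $\sigma^0=\sigma$ and $\sigma^1=\neg\sigma$. A \emph{stem} $t$ is either empty or a condition in some $\bR(\alpha,x)$ with $\kappa_x<\kappa_u$. Let $\alpha_t$ be $\alpha$ or $\kappa_x$ accordingly.

Given $t$ and $e<2$, consider the gap functions $h$ such that $t\cat(\alpha_t,h,H',u)$ forces $\sigma^e$ for some $H'$. Choose a maximal family $(h_a:a<\gamma)$ of them which are pairwise disjoint modulo $U$, with corresponding constraints $H_a$. Then $\gamma<\kappa_u$. Let $H^{t,e}=\bigwedge_aH_a$, and let $h^{t,e}$ equal $\bigvee_ah_a$ above $\gamma$ and $0$ elsewhere. Every $h$ under consideration is below $h^{t,e}$ modulo $U$. Also,
\begin{equation}\label{forces}
\text{if }h^{t,e}\ne0,\text{ then }t\cat(\alpha_t,h^{t,e},H^{t,e},u)\text{ forces }\sigma^e.
\end{equation}
For in any extension, the block starting at $\alpha_t$ has a point $x$ with $\kappa_x>\gamma$. So its entry can be shrunk to lie below a single $h_a\rest x$, using the completeness of $U_x$ if $\ell_x>0$.

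Next we define $H^*_y$ by recursion on $\kappa_y$. For a stem $s$, let $a_s=f$ if $s$ is empty, and let $a_s=H^*_z$ if $s$ has last point $z$. Call a block $b=(\alpha_s,g,K,x)$ with $\kappa_x<\kappa_u$ \emph{allowed after $s$} if $g\le a_s\rest x$. Put
\[
E^{s,e}_x=\bigvee\{h^{s\cat b,e}:b\text{ is allowed after }s\text{ and has point }x\}.
\]
Let $N^{s,e}=\neg E^{s,e}$ if this belongs to $\cF_u$, and let $N^{s,e}=1$ otherwise. Put
\[
H^*_y=H_y\wedge\bigwedge\{H^{s,e}_y\wedge N^{s,e}_y:s\in V_{\kappa_y},\ e<2\}.
\]
This involves $H^*_z$ only for $\kappa_z<\kappa_y$, and $H^*\in\cF_u$ by diagonal intersection.

Choose $q\le(\alpha,f,H^*,u)$ deciding $\sigma$, with as few blocks as possible. Say it forces $\sigma^e$. Suppose it has more than one block, so $q=s\cat b\cat(\kappa_x,h,H',u)$. Then $h\le E^{s,e}_x$ modulo $U$, while $h\le N^{s,e}_x$. So $N^{s,e}\ne\neg E^{s,e}$, which means that $E^{s,e}\in u(i)$ for some $i$.

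We apply (P2), coding the allowed blocks with point $x$ by subsets of $V_{\kappa_x}$. If $\ell_x>0$, the code is the disjoint union of the graphs of the entry and the constraint. If $\ell_x=0$, we use a fixed surjection from $\mathcal P(V_{\kappa_x})$ onto $\bB(\alpha_s,\kappa_x)$. We obtain a gap function $g$ on $(\alpha_s,\kappa_u)$, some $K\in\bA(\kappa_u)$, and some $E\in u(i)$, with this property: whenever $E_x\ne0$,
\[
b_x=(\alpha_s,g\rest x,K\rest x,x)\text{ is allowed after }s,\quad\text{and}\quad E_x=h^{s\cat b_x,e}.
\]
If $i=0$ we take $K=0$. We may assume that $g\le a_s$, and that if $E_x\neq0$, then $\ell_x=0$ exactly when $i=0$. By (P3), $g$ is nonzero modulo $U$. By (P4), $K\in u(i')$ for all $i'<i$. Let
\begin{align*}
K'&=K\wedge\{y:\ell_y=0\text{ or }K\rest y\in\cF_y\},\\
Y&=\{y:E\rest y\in y(i'')\text{ for some }i''<\ell_y\}.
\end{align*}
By (P3) and (P4), $K'\in u(i')$ for $i'<i$, and $Y\in u(i')$ for $i'>i$. So
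\[
q'=s\cat\bigl(\alpha_s,\ g,\ H^*\wedge(K'\vee E\vee Y),\ u\bigr)
\]
is a condition below $(\alpha,f,H^*,u)$. We show that it forces $\sigma^e$, contradicting the choice of $q$.

Let $r\le q'$, and let $y_1,\dots,y_n=u$ be its points above $\alpha_s$. For each $l<n$ with $y_l\notin Y$, shrink the entry of the block following $y_l$ so that it lies below the restriction of $K'_{y_l}$ or of $E_{y_l}$. Say that $y_l$ has type $K'$ or type $E$ accordingly. Consider the first $y_m$ which is not of type $K'$. If it has type $E$, let $x=y_m$. Otherwise $y_m\in Y$ or $y_m=u$, and we use \eqref{insert} to insert a point $x$ of type $E$ into the block of $y_m$.

Now all points of $r$ strictly between $\alpha_s$ and $x$ have type $K'$. In particular there are none if $i=0$. So we can intersect the constraints of their blocks, and that of the block of $x$, with the restrictions of $K$. Writing $t=s\cat b_x$, the resulting condition extends $t\cat(\kappa_x,h^{t,e},H^{t,e},u)$, because $H^*_y\le H^{t,e}_y$ whenever $\kappa_y>\kappa_x$. By \eqref{forces} it forces $\sigma^e$. This proves the first assertion.

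For the second, let $\tau$ name a subset of $\alpha^{++}$. Let $h^e_\xi$ and $H^e_\xi$ be as above, for the empty stem and the statement $\xi\in\tau$. The first assertion holds for every block with endpoints $\alpha$ and $u$, so $h^0_\xi\vee h^1_\xi=1$ modulo $U$. By Lemma~\ref{gap} there is $f'\le f$, nonzero wherever $f$ is, such that each $f'(\beta)$ is below or disjoint from each $h^e_\xi(\beta)$. For each $\xi$ there is then $e(\xi)$ with $f'\le h^{e(\xi)}_\xi$ on a set in $U$. Make $f'$ zero outside the intersection of these sets. By \eqref{forces}, the block $(\alpha,f',H\wedge\bigwedge_\xi H^{e(\xi)}_\xi,u)$ decides $\tau$.
\end{proof}

\begin{lemma}\label{regular}
$\bR=\bR(\omega,u^*)$ forces that $\kappa$ is regular.
\end{lemma}

\begin{proof}
Let $H=\bigwedge\{j(K):K\in\cF_{u^*}\}$, so that $H\in\cF_{j(u^*)}$ in $M$. Since $\cF_{u^*}\subseteq u(\rho)$, we have $H_{u^*}\ge f_\rho$ modulo $j(U)$. So $b=(\kappa,H_{u^*},H,j(u^*))$ is a block in $M$, and $q\cat b\le j(q)$ for every $q\in\bR$.

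Suppose $p$ forces $\tau:\gamma\to\kappa$, where $\gamma<\kappa$, and let $\xi<\gamma$. Every extension of $p\cat b$ has the form $q\cat b'$ with $q\le p$ and $b'\le b$. Extend $q$ so that it forces $\tau(\xi)=\zeta$ for some $\zeta<\kappa$. Then $q\cat b'$ forces $j(\tau)(\xi)=\zeta$. Thus $p\cat b$ forces that $j(\tau)$ is bounded by $\kappa<j(\kappa)$. By elementarity, some extension of $p$ forces that $\tau$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{everywhere}]
Let $G$ be $\bR$-generic over $W$. Let $C$ consist of $\omega$ and the cardinals $\kappa_x<\kappa$ for $x$ occurring in $G$. By \eqref{insert}, $C$ is unbounded in $\kappa$, and in each such $\kappa_x$ with $\ell_x>0$. It is also closed. Indeed, suppose $\gamma$ lies strictly inside a block starting at $\alpha$. If the point of that block has length zero, nothing can be inserted in it. Otherwise, making the entry vanish up to $\gamma$ forces $C\cap(\alpha,\gamma]=\emptyset$.

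Let $\alpha<\beta$ be consecutive members of $C$. Some condition in $G$ has a block from $\alpha$ to $\beta$, and its point has length zero. So the part of the extension up to $\beta$ is $W[g][G_\alpha]$. Here $g$ is generic for $\bB(\alpha,\beta)$, and $G_\alpha$ is generic for some $\bR(\omega,x)$ with $\kappa_x=\alpha$ (or is trivial, if $\alpha=\omega$).

Every subset of $\beta$ in $W[G]$ lies in $W[g][G_\alpha]$. To see this, discard the later blocks one at a time, starting from the last. If the last block starts at $\alpha'\ge\beta$, then the forcing to its left has size at most $(\alpha')^{++}$. By Lemma~\ref{Prikry}, the last block adds no nice names for subsets of $\beta$ in that forcing.

In $W[g]$ the forcing for $G_\alpha$ is still $\alpha^+$-c.c., since $g$ adds no $\alpha^+$-sequences. So by Lemma~\ref{gap}, the cardinals of $W[G]$ in $(\alpha,\beta]$ are $\alpha^+,\dots,\alpha^{+4},\beta$. It follows that all members of $C$ are cardinals. By Lemmas~\ref{gap} and~\ref{preserve}, $\Phi(\alpha^{+k})$ holds in $W[G]$ for $k\le4$. This accounts for every infinite cardinal below $\kappa$.

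The same analysis shows that $2^\beta$ is less than the next member of $C$. So the uncountable limit cardinals up to $\kappa$, which are the limit points of $C$, are strong limits. By Lemma~\ref{regular}, $\kappa$ is inaccessible. Cut $W[G]$ off at its first inaccessible cardinal.
\end{proof}

\section{Conclusion}

The case of $\omega_1$ needs no large cardinals.

\begin{theorem}\label{omega1}
Assume GCH. There is a c.c.c.\ forcing of size $\aleph_2$ after which the following holds, and continues to hold in all c.c.c.\ extensions: every regular ultrafilter on $\omega_1$ which saturates some non-simple theory is good. In particular it is consistent with $2^{\aleph_1}=\aleph_2$, and with Martin's axiom, that every non-simple theory is $\trianglelefteq_{\aleph_1}$-maximal.
\end{theorem}

\begin{proof}
Force with $\bQ(\aleph_0)$. By Theorem~\ref{forcePhi} and Lemma~\ref{preserve}, $\Phi(\aleph_0)$ holds in the extension and in its c.c.c.\ extensions. Suppose $D$ is on $\omega_1$ and saturates a non-simple theory. By Theorem~\ref{known} and Lemma~\ref{lcf}, $D$ is good for equality and $\Sep(\aleph_0,\aleph_1)$ holds. So $D$ is good by Theorem~\ref{step}.
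\end{proof}

\begin{theorem}\label{main}
If a supercompact cardinal is consistent with ZFC, then it is consistent that the following are equivalent for every regular ultrafilter $D$ on every infinite set $I$:
\begin{enumerate}
\item[(A)] $D$ is good.
\item[(B)] $D$ saturates some non-simple theory, and $\lcf(\kappa,D)>|I|$ for all regular uncountable $\kappa<|I|$.
\item[(C)] $D$ is good for equality, and $\lcf(\kappa,D)>|I|$ for all infinite regular $\kappa<|I|$.
\item[(D)] $D$ is good for equality, and $\Sep(\mu,\mu^+)$ holds for all infinite $\mu<|I|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in the model of Theorem~\ref{everywhere}. By Theorem~\ref{known}, (A) implies (B) and (D), and (B) implies (C). Assume (C) or (D). We prove $\Sat(\lambda)$ by induction on $\lambda\le\theta$. It holds for $\aleph_0$. Every uncountable limit cardinal is singular, so there we use Lemma~\ref{chain}(A). If $\lambda=\mu^+$, then $\Sep(\mu,\lambda)$ holds, by Lemma~\ref{lcf} in case (C) and by hypothesis in case (D). So Theorem~\ref{step} gives $\Sat(\lambda)$.
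\end{proof}

If we allow the language to be uncountable, while keeping it smaller than the index set, then a simple theory supplies the side condition.

\begin{corollary}\label{uncountable}
In the model of Theorem~\ref{main}, for every infinite $\mu$ there is an $\mathrm{NSOP}_1$ theory of size $\mu$ which is saturated by exactly the good regular ultrafilters on $\mu^+$.
\end{corollary}

\begin{proof}
Consider bipartite graphs with edge relation $R(x,y)$ and unary predicates $(P_\gamma:\gamma<\mu)$ on both sides, subject to
\[
R(x,y)\wedge P_\gamma(x)\to P_\gamma(y).
\]
For each finite set of predicates, the finite models form a Fra\"iss\'e class. Its limit consists of finitely many parts joined by random or empty bipartite graphs, so it is simple. These limits are compatible with reducts: to verify an extension axiom, give a new $x$ none of the additional predicates, and a new $y$ all of them. So the union of their theories is a complete simple theory. Let $T$ be its disjoint union with $\Tfeq$. Then $T$ is $\mathrm{NSOP}_1$.

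Suppose $D$ is on $\mu^+$ and saturates $T$. Then $D$ is good for equality, so by Theorem~\ref{main} it suffices to verify $(*)$ for $(\mu,\mu^+)$. Let $(a_\gamma:\gamma<\mu)$ belong to each of the internal sets $(X_\xi:\xi<\mu^+)$. By regularity there are finite sets $w(t)\subseteq\mu$, for $t\in I$, such that each $\gamma$ lies in $w(t)$ for almost all $t$. In a model of $T$, choose $y_\xi(t)$ so that for $\gamma\in w(t)$, $P_\gamma(y_\xi(t))$ holds if and only if $a_\gamma(t)\in X_\xi(t)$.

In the ultrapower each $y_\xi$ satisfies every $P_\gamma$. So
\[
\{P_\gamma(x):\gamma<\mu\}\cup\{R(x,y_\xi):\xi<\mu^+\}
\]
is consistent. Let $x$ realize it. The sets $\{a_\gamma(t):\gamma\in w(t)\text{ and }P_\gamma(x(t))\}$ represent an internal set which contains every $a_\gamma$ and is contained in every $X_\xi$.
\end{proof}

\end{document}
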